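\documentclass[12pt]{article}
\usepackage{theorem,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\theorembodyfont{\rmfamily}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rd}[1]{\lfloor #1\rceil}
\newcommand{\fr}[1]{\langle #1\rangle}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf\normalsize RANKIN-TYPE LOWER BOUNDS ON\\
OFF-DIAGONAL VAN DER WAERDEN NUMBERS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $w(k,m)$ denote the smallest $N$ for which each red/blue coloring of
$\{1,\dots,N\}$ has a red $k$-term or a blue $m$-term arithmetic progression.
For fixed $m\ge3$, the best lower bound so far has been $\exp(c(\log k)^2)$,
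whatever the value of $m$. We prove that
$w(k,m)>\exp(c(\log k)^{5/2}/\log\log k)$ for $m\ge5$ and large $k$. We also
prove that $w(k,m)>\exp((\log k)^{1+\lfloor\log_2m\rfloor/3-o(1)})$ for each
fixed $m\ge 8$. Thus the exponent of $\log k$ grows at least logarithmically
with $m$, as it does in Rankin's construction of progression-free sets.
\end{abstract}

\section{Introduction}

By van der Waerden's theorem [16], given $k$ and $m$, a red/blue coloring of a
long enough interval $[1,N]=\{1,\dots,N\}$ must contain a red $k$-term
arithmetic progression or a blue $m$-term arithmetic progression. The smallest
$N$ that suffices is called $w(k,m)$. We are concerned with its growth when $m$
is fixed and $k$ is large.

Brown, Landman and Robertson [5] used the Local Lemma to show that
\[ w(k,m)>k^{m-1-\frac1{\log\log k}}. \]
Li and Shu [11], and then Guo and Warnke [9], sharpened this without changing
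the exponent $m-1$. Green [8] discovered that $w(k,3)$ already grows faster
than every power of $k$. His bound was improved to $k^{c\log k/\log\log k}$ by
Hunter [10], and recently Cao [6] obtained
\[ w(k,3)\ge k^{c\log k}=\exp(c(\log k)^2). \]
As far as we know, this is also the best lower bound on $w(k,m)$ for every fixed
$m>3$. In the other direction, the density theorem in the preprint [13] implies
that $w(k,m)\le\exp((\log k)^{C_m})$ for large $k$.

If there is no red $k$-term progression, then at least $\lfloor N/k\rfloor$
integers are blue. So the exponent $2$ in Cao's theorem cannot be raised without
improving the exponent in Behrend's construction [2] of sets with no $3$-term
progression. For $m\ge5$, however, Rankin [14] found much denser sets with no
$m$-term progression. It was observed in [5] that they give bounds for
colorings with many colors. To obtain a two-color bound, one needs in addition
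a set that meets \emph{every} $k$-term progression.

In this paper we construct such sets. We show (Corollary 2.8) that for each
fixed $m\ge8$,
\[ w(k,m)>\exp\left((\log k)^{1+\frac13\lfloor\log_2m\rfloor-o(1)}\right), \]
and (Theorem 3.2) that for $m\ge5$ and large $k$,
\[ w(k,m)>\exp\left(c\,\frac{(\log k)^{5/2}}{\log\log k}\right). \]
The known bound is therefore improved for every $m\ge5$. We obtain nothing new
for $m=3$ or $m=4$.

The colorings in [6, 8, 10] come from a linear map of $[1,N]$ into a torus. We
use instead a map built from sums of squares of fractional parts, in the manner
of Behrend and Rankin. The difficulty lies in the carries that occur along a
progression. Behrend and Rankin avoid them by discarding most integers, but the
discarded set contains very long progressions. We keep all integers, and arrange
the coordinates of the map as an $A\times B$ matrix. Each carry belongs to a
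column, while the number that it multiplies belongs to a row. The information
needed to describe the effect of the carries is then governed by $A+B$ rather
than by $AB$.

Section 2 develops the method and proves the bound for general $m$. Section 3
treats $m=5$. In Section 4 we tabulate the resulting exponents and compare them
with Rankin's. The letters $c$ and $C$ denote positive constants whose values
may change from one use to the next. Logarithms without a subscript are natural.

\section{A Lower Bound for Each Fixed Progression Length}

We first fix some notation.

A \emph{$k$-AP} is a sequence $n,n+d,\dots,n+(k-1)d$ of integers with $d\ge1$.
We identify it with the pair $(n,d)$. For real $x$, put
$\rd x=\lfloor x+\frac12\rfloor$, $\fr x=x-\rd x$ and $e(x)=e^{2\pi ix}$. The
first two operations act on vectors coordinatewise. For a vector or matrix $x$,
we write $|x|$ for the largest absolute value of an entry, $|x|_2$ for the
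Euclidean norm, and $\|x\|=|\fr x|$. Distances in the torus
$\T^E=\R^E/\Z^E$ are measured by $\|\cdot\|$.

Given an integer $u$, a \emph{cell} of $\T^E$ is a product of $E$ intervals of
the form $[a/u,(a+1)/u)$ with $a\in\Z$. We identify the set of cells with
$\Z_u^E$. Moving each point of a set by at most $1/u$ changes the number of
cells that the set meets by a factor of at most $3^E$.

Given an odd prime $p$ and a function $F$ with values in an abelian group, let
\[ \Delta F(n,d)=\sum_{j=0}^{p-1}(-1)^j\binom{p-1}{j}F(n+jd). \]
This vanishes if $F(n+jd)$ is a polynomial in $j$ of degree at most $p-2$.

Rankin [14] (see also [12]) proved that, for fixed $p\ge3$ and all $N\ge3$, some
subset of $[1,N]$ of size at least
$N\exp(-C(\log N)^{1/\lceil\log_2p\rceil})$ contains no $p$-AP. Covering $[1,N]$
by random translates of this set (compare [5]), we get a coloring of $[1,N]$
with no monochromatic $p$-AP in which the number of colors is at most
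\begin{equation}\label{rankin}
\exp\left(C(\log N)^{1/\lceil\log_2p\rceil}\right).
\end{equation}

Our first result reduces the problem to finding a suitable map into a torus. It
is an abstract form of the argument of Green [8] and Hunter [10], with cells in
place of their balls and the colors of (\ref{rankin}) in place of Hunter's
random radii. The use of a prime length is borrowed from [7].

\begin{prop}\label{select}
Let $p$ be an odd prime and let $\eta=1/(4p)$. There is a prime $u>2^p$ such
that the following holds for all sufficiently large $E$. Suppose that
$\log N\le E^{\lceil\log_2p\rceil}$ and that $F:[1,N]\to\T^E$ has these
properties:
\begin{enumerate}
\item[(i)] as $(n,d)$ runs over the $p$-APs in $[1,N]$, the points
$\Delta F(n,d)$ meet at most $4^E$ cells;
\item[(ii)] the image under $F$ of each $k$-AP in $[1,N]$ meets at least
$15^{-E}u^{(1-\eta)E}$ cells.
\end{enumerate}
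Then $w(k,p)>N$.
\end{prop}

\begin{pf}
By (\ref{rankin}), $[1,N]$ has a coloring $\chi$ with at most $C^E$ colors and
no monochromatic $p$-AP, where $C$ depends only on $p$. Choose a prime $u$ with
$u^\eta\ge\max(15C,2^{p+2})$, and put $R=u^{\eta E}$. Let $f(n)\in\Z_u^E$ be the
cell containing $F(n)$. The cell of $\Delta F(n,d)$ leaves at most $2^p$
possibilities for each coordinate of $\Delta f(n,d)$. So, by (i), the values of
$\Delta f$ form a set $\Sigma$ with $|\Sigma|\le R$.

Choose $T=\lceil R^3\rceil$ pairs $(z_i,c_i)$, each consisting of a cell and a
color, independently and uniformly at random. Make $n$ blue if $(f(n),\chi(n))$
is one of these pairs, and red otherwise. By (ii), the terms of any $k$-AP
realize a proportion at least $R^{-2}$ of all possible pairs. Hence a red $k$-AP
exists with probability at most $N^2e^{-R}=o(1)$.

A blue $p$-AP gives indices $i_0,\dots,i_{p-1}$ such that
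\begin{equation}\label{relation}
\sum_{j=0}^{p-1}(-1)^j\binom{p-1}jz_{i_j}\in\Sigma.
\end{equation}
They are not all equal, since $\chi$ is not constant on the progression. Fix
such a sequence of indices. As $(-1)^j\binom{p-1}j\equiv1\pmod p$, the total
coefficient of $z_{i_0}$ in (\ref{relation}) is congruent modulo $p$ to the
number of $j$ with $i_j=i_0$. It is therefore nonzero. Its absolute value is
less than $u$, so the sum is uniformly distributed in $\Z_u^E$. Thus a blue
$p$-AP exists with probability at most $T^pR/u^E\le2^pR^{1-p}=o(1)$.
\end{pf}

From now on, $\eta$ and $u$ are as in Proposition \ref{select}. The next two
lemmas will be used to verify property (ii). The first is a standard application
of the Fej\'er kernel.

\begin{lemma}\label{fejer}
Let $x_j$, $j\in S$, be finitely many points of $\T^n$. Suppose that
$|\sum_je(\lambda\cdot x_j)|\le u^{-n}|S|$ for all nonzero $\lambda\in\Z^n$ with
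$|\lambda|<u$. Then each cell contains $x_j$ for at most $(5/u)^n|S|$ values
of~$j$.
\end{lemma}

\begin{pf}
The function $\phi(x)=\prod_{i=1}^n|u^{-1}\sum_{a=0}^{u-1}e(ax_i)|^2$ is
nonnegative, and is at least $(4/\pi^2)^n>(2/5)^n$ when $\|x\|\le1/(2u)$. Its
Fourier coefficients are nonnegative, are supported on $|\lambda|<u$, and sum to
$1$. The constant coefficient is $u^{-n}$. So $\sum_j\phi(x_j-z)\le2u^{-n}|S|$
for every $z$. Take $z$ to be the center of the cell.
\end{pf}

\begin{lemma}\label{spread}
Let $E=AB$, $Z\ge u^{16E}$ and $\delta>0$. For $0\le j<H$, let $V_j$ be a real
$r\times B$ matrix and let $G_j\in\T^{A\times B}$. Suppose that, for each nonzero
$\lambda\in\Z^B$ with $|\lambda|<u$, at most $H^2/Z$ ordered pairs $(j,j')$
satisfy $|V_j\lambda-V_{j'}\lambda|\le\delta$. Let $M$ be an $A\times r$ matrix
whose entries are independent and uniform in the real interval $[0,Z/\delta]$.
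Then, with probability at least $1-2^AZ^{-\eta A/2}$, the points $G_j+MV_j$ meet
at least $5^{-E}u^{(1-\eta)E}$ cells.
\end{lemma}

\begin{pf}
Let $x_{ij}\in\T^B$ be the $i$th row of $G_j+MV_j$. We expose the rows $M_i$ of
$M$ in order. Just before exposing $M_i$, divide the indices $j$ into classes
according to the cells of $x_{1j},\dots,x_{i-1,j}$. Call a class \emph{large} if
it has at least $Hu^{-E}$ members. Say that row $i$ \emph{fails} if, for some
large class $S$, the points $x_{ij}$, $j\in S$, violate the hypothesis of Lemma
\ref{fejer}.

If $|V_j\lambda-V_{j'}\lambda|>\delta$, then integration over a suitable entry
of $M_i$ gives $|\mathbb E\,e(M_i(V_j-V_{j'})\lambda)|\le1/Z$. Hence, for a
large class $S$ and a nonzero $\lambda$ with $|\lambda|<u$,
\[ \mathbb E\Big|\frac1{|S|}\sum_{j\in S}e(\lambda\cdot x_{ij})\Big|^2
\le\frac{u^{2E}+1}Z\le\frac{u^{3E}}Z. \]
There are at most $u^E$ large classes and at most $u^{2E}$ vectors $\lambda$. By
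Markov's inequality, row $i$ fails with probability at most
$u^{8E}/Z\le Z^{-1/2}$, whatever the earlier rows are. So more than $\eta A$
rows fail with probability at most $2^AZ^{-\eta A/2}$.

Suppose that at most $\eta A$ rows fail. A class that is large after the last
row was contained in a large class at every stage. By Lemma \ref{fejer}, its
size is at most $H(5/u)^{(1-\eta)AB}$. Thus every final class has at most
$5^Eu^{-(1-\eta)E}H$ members, and the result follows.
\end{pf}

We now describe the maps to which these results will be applied. A \emph{scheme}
with $r$ steps, depth $\ell$ and degree $s$ consists of integers
$\ell_0=s_0=0$, integers $1\le\ell_a\le\ell$ and $1\le s_a\le s$ for
$1\le a\le r$, and real constants $c_{ab}$. Given an integer $n$ and an integer
\emph{input} $\mu$, it sets $\gamma_0=\mu$ and computes
\begin{equation}\label{scheme}
y_a=\sum_bc_{ab}\,n^{s_a-s_b}\gamma_b,\qquad\gamma_a=\rd{y_a},\qquad
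v_a=y_a-\gamma_a\qquad(1\le a\le r).
\end{equation}
The sum is over those $b\ge0$ with $\ell_b<\ell_a$ and $s_b\le s_a$. We call the
$v_a$ the \emph{remainders} at $(n,\mu)$.

We shall run one scheme on $B$ fixed inputs $\mu_0,\dots,\mu_{B-1}$. Write
$\gamma_{al}(n)$ for the value of $\gamma_a$ at $(n,\mu_l)$, and $V(n)$ for the
$r\times B$ matrix of remainders. An \emph{output} is a map
$F:\Z\to\T^{A\times B}$ of the form
\[ F_{il}(n)=\sum_{b=0}^rP_{ib}(n)\gamma_{bl}(n)\pmod1, \]
where $P_{ib}$ is a real polynomial of degree at most $s-s_b$. For example,
$MV(n)$ is an output for every real $A\times r$ matrix $M$.

Schemes are coordinate descriptions of polynomial sequences of unipotent
matrices, as in Bergelson and Leibman [3]. Counting the patterns of such
sequences by means of hyperplanes is also a known idea; see [1]. The point of
the following lemma is that its bounds do not depend on the $c_{ab}$, the
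$\mu_l$ or the $P_{ib}$, and that the product $AB$ does not occur in them.

\begin{lemma}\label{count}
Fix a scheme, $B$ inputs and an output $F$. Let $H\ge2$,
$0<\varepsilon\le\frac12$ and $L=rBH/\varepsilon$. For some $C$ depending only
on $\ell$ and $s$, the following hold.
\begin{enumerate}
\item[(i)] $\Z^2$ can be divided into at most $L^{Cr(r+B)}$ classes so that, for
$(n,d)$ and $(n',d')$ in the same class,
$|V(n+jd)-V(n'+jd')|\le\varepsilon$ for $0\le j<H$.
\item[(ii)] $\Z^2$ can be divided into at most $L^{Cr(r+A+B)}$ classes so that,
for $(n,d)$ and $(n',d')$ in the same class, there is a matrix $\Pi$ of real
polynomials of degree at most $s$ with
$\|F(n+jd)-F(n'+jd')-\Pi(j)\|\le\varepsilon$ for $0\le j<H$.
\end{enumerate}
\end{lemma}

\begin{pf}
Fix $(n,d)$. By induction on $\ell_a$, we define integers $\beta_{al}(j)$ for
$a\ge1$ such that
\begin{equation}\label{subst}
\gamma_{al}(n+jd)=\beta_{al}(j)+f^*_{al}(j)+\sum_bg^*_{ab}(j)\beta_{bl}(j).
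\end{equation}
Here the sum is over $b\ge1$ with $\ell_b<\ell_a$ and $s_b\le s_a$. The
polynomials $f^*_{al}$ and $g^*_{ab}$ are to have integer coefficients and
degrees at most $s_a$ and $s_a-s_b$, and $g^*_{ab}$ is not to depend on $l$.

Substitute $\gamma_{0l}=\mu_l$ and the earlier instances of (\ref{subst}) into
(\ref{scheme}). This puts the value of $y_a$ at $(n+jd,\mu_l)$ in the form
$\tilde f_{al}(j)+\sum_b\tilde g_{ab}(j)\beta_{bl}(j)$, with real polynomials
that obey the same degree bounds. Write $\tilde f_{al}=f^*_{al}+f_{al}$ and
$\tilde g_{ab}=g^*_{ab}+g_{ab}$, where the starred polynomials have integer
coefficients and the others have coefficients in $[0,1)$. Put
\[ z_{al}(j)=f_{al}(j)+\sum_bg_{ab}(j)\beta_{bl}(j),\qquad
\beta_{al}(j)=\rd{z_{al}(j)}. \]
Then (\ref{subst}) holds, and $V_{al}(n+jd)=z_{al}(j)-\beta_{al}(j)$. Induction
on $\ell_a$ also gives $|z_{al}(j)|,|\beta_{al}(j)|\le(rH)^C$ for $0\le j<H$.

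Now let $(n,d)$ vary. We count the arrays $(\beta_{al}(j))$, $0\le j<H$, taking
the steps in order of depth. Once the entries for the earlier steps are known,
the $BH$ numbers $z_{al}(j)$ belonging to step $a$ are known linear functions of
the coefficients of the $f_{al}$ and $g_{ab}$. There are at most $(s+1)(r+B)$
such coefficients. The entries for step $a$ are determined by which of at most
$L^C$ given half-spaces contain the vector of coefficients. Since $T$
half-spaces cut $\R^q$ into at most $(T+1)^q$ pieces, there are at most
$L^{C(r+B)}$ choices for these entries. So there are at most $L^{Cr(r+B)}$
arrays. To obtain (i), classify $(n,d)$ by its array and by the coefficients of
all the $f_{al}$ and $g_{ab}$ to within $L^{-C}$.

The same substitution gives
\[ F_{il}(n+jd)\equiv f'_{il}(j)+\sum_{b=1}^rg'_{ib}(j)\beta_{bl}(j)\pmod1, \]
where all the polynomials have degree at most $s$ and the $g'_{ib}$ have
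coefficients in $[0,1)$. To obtain (ii), classify $(n,d)$ by its array and by
the at most $(s+1)rA$ coefficients of the $g'_{ib}$ to within $L^{-C}$.
\end{pf}

Rankin's method repeatedly splits a number into $D$ digits and replaces it by
the sum of their squares. A scheme cannot do this directly, because it can
multiply only by constants and by $n$. However, if $\fr\xi$ is very small and
$\gamma$ is a moderate integer, then $\gamma\fr\xi=\fr{\gamma\xi}$. So a way of
multiplying by $\xi$ yields a way of multiplying by $\fr\xi$. (Rounding is used
in a similar spirit to carry out restricted multiplications in cryptography
[4].) This is the idea behind the next lemma.

\begin{lemma}\label{build}
Fix $t\ge1$. Let $D\ge24$ and $X\ge100D$ be integers, and let $N=X^{D^{t+1}}$.
There is a scheme with $O_t(D(\log D)^t)$ steps, depth $O_t(1)$ and degree $2^t$
such that, whenever $1\le n\le N$ and $1\le|\mu|\le X$, some remainder at
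$(n,\mu)$ exceeds $X^{-10}$ in absolute value.
\end{lemma}

\begin{pf}
We build a rooted tree. Each node is a pair $(\Phi,W)$, where $W\ge X$ is real
and $\Phi$ is a routine, depending on $n$, that takes an integer $\gamma$ and
returns a real number. The root has $\Phi(\gamma)=n\gamma$ and $W=N$.

Given a node $(\Phi,W)$, put $P=\max(X,\lceil W^{1/D}\rceil)$. Throughout the
proof, $a$ runs from $1$ to $D+2$. The node has one child $(\Phi_Y,Y)$ for each
$Y=X^{(17/16)^i}$, $i=0,1,2,\dots$, with $Y\le P^{3/8}$. The routine $\Phi_Y$
calls $\Phi$ twice, as follows:
\[ g_a=\rd{\,Y^{12}\fr{P^{-a}\Phi(\gamma)}\,},\qquad
g=\sum_aP^{D+2-a}g_a,\qquad\Phi_Y(\gamma)=Y^5\fr{P^{-D-2}\Phi(g)}. \]
If $W\le X^D$, then $P=X$ and there are no children. If $W>X^D$, then
$P\le2W^{1/D}\le W^{3/(2D)}$, so that
\begin{equation}\label{sizes}
Y\le W^{1/D}\qquad\mbox{and}\qquad P^{D+4}\le W^2.
\end{equation}
It follows that the tree has height at most $t$. Each node has $O_t(\log D)$
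children.

The scheme does the following for every node: it evaluates $\Phi(\mu)$, and then
rounds each of the numbers $P^{-a}\Phi(\mu)$. Every use of $\rd{\cdot}$ or
$\fr{\cdot}$ is a new step. Each quantity that arises has the form
$\sum_bc_bn^{\kappa-s_b}\gamma_b$ for some degree $\kappa$. A routine at
distance $i$ from the root raises this degree by $2^i$, and uses $O(2^iD)$ steps
in $O(2^i)$ successive layers. Every quantity that is rounded has degree between
$1$ and $2^t$. So we have a scheme of the required size, depth and degree.

Now fix $n$ and $\mu$, and suppose that all remainders at $(n,\mu)$ have
absolute value at most $X^{-10}$. Call an evaluation of a routine \emph{quiet}
if all its remainders satisfy this bound. Call a node $(\Phi,W)$ \emph{accurate}
if there is a real $\xi$ with $1\le\xi\le W$ such that
\[ |\Phi(\gamma)-\xi\gamma|\le W^{-2} \]
for every integer $\gamma$ with $|\gamma|\le W^2$ for which the evaluation of
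$\Phi(\gamma)$ is quiet. The root is accurate, with $\xi=n$. We show that every
accurate node has an accurate child, which is impossible in a finite tree.

Let $(\Phi,W)$ be accurate. Since $1\le\xi\le P^D$, some index $a_0$ satisfies
$P^{-3}\le\xi P^{-a_0}\le P^{-2}$. By assumption, the evaluation of $\Phi(\mu)$
is quiet, and $\|P^{-a}\Phi(\mu)\|\le X^{-10}$ for all $a$. If $P=X$, then
$\frac12X^{-3}\le|P^{-a_0}\Phi(\mu)|\le2/X$, a contradiction. Hence $W>X^D$. Put
\[ x_a=\fr{\mu\xi P^{-a}}/\mu,\qquad\sigma=\sum_ax_a^2. \]
Then $|x_a|\le2X^{-10}$ for all $a$, and $x_{a_0}=\xi P^{-a_0}$. Thus
$P^{-6}\le\sigma\le X^{-16}$, and so there is a child $(\Phi_Y,Y)$ with
\[ Y^{-17}\le\sigma\le Y^{-16}. \]
We claim that this child is accurate, with $Y^{17}\sigma$ in the role of $\xi$.

Note that $|x_a|\le Y^{-8}$ and $\xi P^{-a}-x_a\in\mu^{-1}\Z$. Since
$|\mu|\le X$, we also have the implication
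\begin{equation}\label{lift}
y-y'\in\mu^{-1}\Z,\quad\|y\|\le X^{-10},\quad|y'|\le\frac1{2X}
\qquad\Longrightarrow\qquad\fr y=y'.
\end{equation}
Let $|\gamma|\le Y^2$, and suppose that the evaluation of $\Phi_Y(\gamma)$ is
quiet. Then $P^{-a}\Phi(\gamma)=\gamma\xi P^{-a}+\varepsilon_a$ with
$|\varepsilon_a|\le W^{-2}\le Y^{-2D}$. As $|\gamma x_a|\le Y^{-6}$,
(\ref{lift}) gives $\fr{P^{-a}\Phi(\gamma)}=\gamma x_a+\varepsilon_a$. Therefore
\[ |g_a-Y^{12}\gamma x_a|\le1. \]
In particular $|g_a|\le2Y^6$, and $|g|\le4Y^6P^{D+1}\le P^{D+4}\le W^2$ by
(\ref{sizes}). So accuracy applies to the second call as well, and
$P^{-D-2}\Phi(g)=\sum_ag_a\xi P^{-a}+\varepsilon$ with
$|\varepsilon|\le Y^{-2D}$. The number $y'=\sum_ag_ax_a+\varepsilon$ satisfies
\[ |y'-Y^{12}\sigma\gamma|\le(D+2)Y^{-8}+Y^{-2D}\le Y^{-7}. \]
Hence $|y'|\le2Y^{-2}$, and (\ref{lift}) gives $\Phi_Y(\gamma)=Y^5y'$. We
conclude that $|\Phi_Y(\gamma)-Y^{17}\sigma\gamma|\le Y^{-2}$, as claimed.
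\end{pf}

By taking differences, we next deduce that the remainders of this scheme vary
along every progression.

\begin{lemma}\label{cube}
Run the scheme of Lemma \ref{build} on the inputs $\mu_l=u^l$, $0\le l<B$. Let
$s=2^t$ and $\delta=X^{-12}$, and let $H\ge2$ satisfy $s!H^su^B\le X$. Let
$n\in\Z$ and $1\le d\le N$, and let $\lambda\in\Z^B$ be nonzero with
$|\lambda|<u$. Then at most $4H^{2-2^{-s}}$ pairs $(j,j')$ with $0\le j,j'<H$
satisfy
\[ |V(n+jd)\lambda-V(n+j'd)\lambda|\le\delta. \]
\end{lemma}

\begin{pf}
Suppose not. Then, for some $j'$, the set $S_0$ of $j$ satisfying the inequality
has at least $4H^{1-2^{-s}}$ elements. We find a cube in $S_0$ by Szemer\'edi's
argument [15]. By the pigeonhole principle, we may choose
$h_1,\dots,h_s\in[1,H]$ in turn so that the sets
$S_i=S_{i-1}\cap(S_{i-1}-h_i)$ satisfy
\[ |S_i|\ge|S_{i-1}|^2/(4H)\ge4H^{1-2^{i-s}}. \]
Take $j_0\in S_s$. Then $j_0+\omega\cdot h\in S_0$ for all
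$\omega\in\{0,1\}^s$. Put $n_\omega=n+(j_0+\omega\cdot h)d$ and
\[ \Gamma_a(\omega)=\sum_l\lambda_l\gamma_{al}(n_\omega),\qquad
Y_a(\omega)=\sum_bc_{ab}\,n_\omega^{s_a-s_b}\Gamma_b(\omega),\qquad
U_a=Y_a-\Gamma_a. \]
Thus $U_a(\omega)$ is the $a$th coordinate of $V(n_\omega)\lambda$. Also,
$\Gamma_0$ is the constant $\mu=\sum_l\lambda_lu^l$, and $1\le|\mu|<u^B$.

Every function $\phi$ on $\{0,1\}^s$ has a unique expansion
$\sum_I\phi[I]\prod_{i\in I}\omega_i$, where $I$ runs over the subsets of
$[1,s]$. The coefficients $\Gamma_a[I]$ are integers, and
$|U_a[I]|\le2^s\delta$ for $I\ne\emptyset$. Write $h_I=\prod_{i\in I}h_i$. Say
that $\phi$ has \emph{leading value} $\hat\phi$ in degree $\kappa$ if
\[ \phi[I]=0\ \mbox{ for }|I|>\kappa,\qquad
\phi[I]=\kappa!\,h_I\,\hat\phi\ \mbox{ for }|I|=\kappa. \]
If this holds and $\kappa<s$, then multiplying out (with
$\omega_i^2=\omega_i$) shows that $n_\omega\phi$ has leading value $d\hat\phi$
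in degree $\kappa+1$.

We claim that each $\Gamma_a$ has a leading value $\hat\Gamma_a$ in degree
$s_a$. This is true for $a=0$, with $\hat\Gamma_0=\mu$. Suppose that it is true
for all indices of smaller depth than $a$. Then $Y_a$ has leading value
\[ \hat Y_a=\sum_bc_{ab}\,d^{s_a-s_b}\hat\Gamma_b \]
in degree $s_a$. For $|I|>s_a$, the integer $\Gamma_a[I]=-U_a[I]$ has absolute
value less than $1$, so it is zero. For $|I|=|J|=s_a\ge1$, the integer
\[ h_J\Gamma_a[I]-h_I\Gamma_a[J]=h_IU_a[J]-h_JU_a[I] \]
has absolute value at most $2^{s+1}H^s\delta<1$, so it too is zero. This proves
the claim. The bound on $U_a[I]$ also gives
$|\hat Y_a-\hat\Gamma_a|\le2^s\delta$.

Let $q=s!\,h_1\cdots h_s$. Each $q\hat\Gamma_a$ is an integer, and
$|q\hat Y_a-q\hat\Gamma_a|\le2^sq\delta\le X^{-10}$. By induction on depth, the
$q\hat\Gamma_a$ are exactly the integers computed by the scheme at $(d,q\mu)$.
All remainders there have absolute value at most $X^{-10}$. Since
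$1\le|q\mu|\le X$, this contradicts Lemma \ref{build}.
\end{pf}

We can now prove our main result.

\begin{thm}\label{main}
Fix $t\ge1$ and a prime $p\ge2^t+2$. Then, as $k\to\infty$,
\[ w(k,p)>\exp\left((\log k)^{\frac{t+4}3-o(1)}\right). \]
\end{thm}

\begin{pf}
Implied constants may depend on $t$ and $p$. Let $s=2^t$, let $D$ be a large
integer, and put
\[ B=\lceil D(\log D)^{t+2}\rceil,\qquad A=B^2,\qquad E=AB,\qquad Z=u^{16E}, \]
\[ H=(4Z)^{2^s},\qquad X=H^{s+1},\qquad\delta=X^{-12},\qquad N=X^{D^{t+1}}. \]
Take the scheme of Lemma \ref{build} with the inputs $1,u,\dots,u^{B-1}$. Its
number $r$ of steps satisfies $r\log D=o(B)$. We shall apply Proposition
\ref{select}, with $H$ in place of $k$, to $F=MV$ for a suitable $A\times r$
matrix $M$. The condition on $N$ holds, since
$\log N=D^{t+4+o(1)}\le E^{t+1}$ and $\lceil\log_2p\rceil\ge t+1$.

Lemma \ref{count}(i), with $\varepsilon=\delta/(ruZ)$, divides the $H$-APs in
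$[1,N]$ into $Z^{O(rB)}=Z^{o(A)}$ classes. Choose one progression $(n,d)$ from
each class. By Lemma \ref{cube}, the matrices $V_j=V(n+jd)$ satisfy the
hypothesis of Lemma \ref{spread}. We apply that lemma with $G_j=0$. Since
$Z^{o(A)}2^AZ^{-\eta A/2}<1$, there is a single $M$ with $|M|\le Z/\delta$ for
which the image of every chosen progression meets at least
$5^{-E}u^{(1-\eta)E}$ cells. Passing to another progression in the same class
moves each image point by at most $r|M|\varepsilon\le1/u$. So $F$ has property
(ii).

Next apply Lemma \ref{count}(ii) to $F$, with $p$ in place of $H$ and
$\varepsilon=2^{-p}/u$. The number of classes is
$\exp(O(rA\log D))=e^{o(E)}$. As $s\le p-2$, the operator $\Delta$ annihilates
the polynomials $\Pi$. Hence $\Delta F$ varies by at most $1/u$ on each class,
and its values meet at most $3^Ee^{o(E)}\le4^E$ cells. This is property (i).

We conclude that $w(H,p)>N$. Given a large $k$, take the largest $D$ for which
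$H\le k$. Then $\log k=D^{3+o(1)}$, while $\log w(k,p)>\log N=D^{t+4+o(1)}$.
\end{pf}

\begin{cor}\label{allm}
Fix $m\ge8$, and let $z=\lfloor\log_2m\rfloor$. Then, as $k\to\infty$,
\[ w(k,m)>\exp\left((\log k)^{1+\frac z3-o(1)}\right). \]
\end{cor}

\begin{pf}
By Bertrand's postulate, for each $n>3$ there is a prime $p$ with $n<p<2n-2$.
Take $t=z-1$ and $n=2^t+1$. Then $2^t+2\le p<m$, and $w(k,m)\ge w(k,p)$.
\end{pf}

\section{A Sharper Bound for Five-Term Progressions}

Theorem \ref{main} first gives an exponent greater than $2$ when $p=11$. In this
section we use a quadratic map to reach the exponent $5/2$ with $p=5$.

Here $\eta=1/20$, and $u$ is the prime of Proposition \ref{select} for $p=5$.
Let $g=500$, let $c_0>0$ be a small absolute constant, and let $B$ be a
sufficiently large integer. Put
\[ E=gB^2,\qquad H=u^{20E},\qquad K=H^3,\qquad\tau=H^{-3/2}, \]
\[ P=H^{\lfloor B^2/200\rfloor},\qquad D=\lfloor c_0B/\log B\rfloor,\qquad
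N=P^D. \]
The indices $i$ and $l$ run from $0$ to $B-1$.

We begin by choosing the coefficients of the quadratic map. The argument is a
variant of the way in which Green [8] chooses a rotation with few resonances.

\begin{lemma}\label{coeff}
There are integers $m_i\in[1,P^2]$ with the following property. For each real
$\zeta$ with $P^{-2}\le\zeta\le K^{-2B}$, define $\alpha(\zeta)\in\T^{B^2}$ by
$\alpha_{il}(\zeta)=m_iK^{B+l}\zeta$. Then there is a set $I$ of at least
$(1-\eta)B^2$ pairs $(i,l)$ such that
\[ \|2h\,\nu\cdot\alpha(\zeta)\|>\tau \]
for all integers $1\le h<H$ and all nonzero integer vectors $\nu$ supported on
$I$ with $|\nu|<u^g$.
\end{lemma}

\begin{pf}
Order the $B^2$ coordinates. Call a coordinate \emph{$\rho$-resonant} for
$\alpha\in\T^{B^2}$ if $\|2h\,\nu\cdot\alpha\|\le\rho$ for some $1\le h<H$ and
some integer vector $\nu$ with $|\nu|<u^g$ whose last nonzero entry is in that
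coordinate. Let $\Omega_\rho$ be the set of $\alpha$ with more than $\eta B^2$
such coordinates. It is enough to ensure that $\alpha(\zeta)\notin\Omega_\tau$
for all $\zeta$, since the coordinates that are not $\tau$-resonant then form a
suitable $I$.

Let $\alpha$ be uniformly random. Given the earlier coordinates, a coordinate is
$2\tau$-resonant with probability at most $4\tau Hu^{2E}\le H^{-1/4}$. So
$\Omega_{2\tau}$ has measure at most $2^{B^2}H^{-B^2/80}$. Divide $\T^{B^2}$
into boxes that are products of intervals $[a/K,(a+1)/K)$. Call a box \emph{bad}
if it contains a point within $1/K$ of a point of $\Omega_\tau$. Since
$4HB^2u^g/K\le\tau$, every bad box lies in $\Omega_{2\tau}$. Hence there are at
most $(2K)^{B^2}H^{-B^2/80}$ bad boxes.

Choose the $m_i$ independently and uniformly from $[1,P^2]$. Fix $\zeta$ and put
$\sigma=K^B\zeta$, so that $P^{-2}\le\sigma\le K^{-B}$. For $\alpha(\zeta)$ to
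lie in a given box, the fractional part of each $m_i\sigma$ must have prescribed
first $B$ digits in base $K$. That is, it must lie in a given interval of length
$K^{-B}$. The number of such $m_i$ is at most
\[ (P^2\sigma+1)(K^{-B}/\sigma+1)\le4P^2K^{-B}. \]
So $\alpha(\zeta)$ lies in a bad box with probability at most
$4^B2^{B^2}H^{-B^2/80}$.

Take a set of at most $P^2\le H^{B^2/100}$ admissible values of $\zeta$ that
comes within $P^{-2}K^{-2B}$ of every admissible value. With positive
probability, none of them has $\alpha(\zeta)$ in a bad box. Changing $\zeta$ by
at most $P^{-2}K^{-2B}$ moves $\alpha(\zeta)$ by at most $1/K$, so the lemma
follows.
\end{pf}

\begin{thm}\label{five}
There is an absolute constant $c>0$ such that, for all $m\ge5$ and all
sufficiently large $k$,
\[ w(k,m)>\exp\left(c\,\frac{(\log k)^{5/2}}{\log\log k}\right). \]
\end{thm}

\begin{pf}
We may take $m=5$. Fix the $m_i$ of Lemma \ref{coeff}, let
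$\theta=(P^{-1},\dots,P^{-D})$, and define
\[ x(n)=\fr{n\theta},\qquad
Q_{il}(n)=m_iK^{B-l}\,|\fr{K^ln\theta}|_2^2\pmod1. \]
Expanding the square and discarding an integer, we find that
\[ Q_{il}(n)\equiv
m_iK^B\left(|\theta|_2^2\,n^2K^l-2n\,\theta\cdot\rd{K^ln\theta}\right)\pmod1. \]
Thus $Q$ is an output, with $s=2$, of the scheme $y_a=\theta_an\gamma_0$
$(1\le a\le D)$ run on the inputs $K^l$. This scheme has $D$ steps, and all
$\ell_a=s_a=1$.

Let $G(n)\in\T^E$ have the coordinates $u^bQ_{il}(n)$, where $0\le b<g$. We
shall apply Proposition \ref{select}, with $K$ in place of $k$, to
\[ F(n)=G(n)+Mx(n) \]
for a suitable real $E\times D$ matrix $M$. Note that $\log N=O(B^5)\le E^3$.

Property (i) holds for every $M$. Indeed, apply Lemma \ref{count}(ii) to $Q$,
with $5$ in place of $H$ and $\varepsilon=u^{-g}/16$. Subdivide the classes
according to $\Delta x$, which is an integer vector with $|\Delta x|\le8$. On
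each resulting class, $\Delta F$ varies by at most $1/u$. There are
$\exp(O(DB\log B))$ classes, which is at most $(4/3)^E$ if $c_0$ is small
enough.

For property (ii), let $\delta=K^{-B-1}$, and let $(n,d)$ be a $K$-AP in
$[1,N]$. There are two cases.

\medskip\noindent
{\tt Case 1.} $\|qd\theta\|\le\delta$ for some integer $1\le q<H$. Here again
$M$ may be arbitrary.

Put $y=\fr{qd\theta}$ and $\zeta=|y|_2^2$. Since $0<qd<P^D$, there is a least
$a\le D$ for which $P^a$ does not divide $qd$, and then $|y_a|\ge1/P$. So
$P^{-2}\le\zeta\le D\delta^2\le K^{-2B}$. Let $I$ be the set given by Lemma
\ref{coeff} for this $\zeta$.

The terms $n+jqd$, $0\le j<H^2$, belong to our progression, and
\[ \fr{K^l(n+jqd)\theta}=\fr{K^ln\theta+jK^ly}. \]
As $|K^ly|\le K^{-2}$, each of the $BD$ coordinates of the vectors
$\rd{K^ln\theta+jK^ly}$ changes at most once in this range. Hence there is an
interval $S$ of $H$ values of $j$ on which none of them changes. For $j\in S$,
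the vector $x(n+jqd)$ is an affine function of $j$, and $Q_{il}(n+jqd)$ is a
quadratic polynomial in $j$ with leading coefficient $\alpha_{il}(\zeta)$.

Let $\lambda\in\Z^E$ be nonzero, with $|\lambda|<u$, and supported on the
coordinates $(i,l,b)$ with $(i,l)\in I$. On $S$, the function
$\lambda\cdot F(n+jqd)$ is a quadratic polynomial with leading coefficient
$\beta=\nu\cdot\alpha(\zeta)$, where $\nu_{il}=\sum_b\lambda_{ilb}u^b$. The
vector $\nu$ is nonzero and supported on $I$, and $|\nu|<u^g$. So the points
$2h\beta$, $0\le h<H$, are $\tau$-separated modulo $1$. By Weyl differencing,
\[ \Big|\sum_{j\in S}e(\lambda\cdot F(n+jqd))\Big|^2
\le H+\sum_{h=1}^{H-1}\frac1{\|2h\beta\|}
\le H+\frac{2(1+\log H)}\tau\le(u^{-E}H)^2. \]
Apply Lemma \ref{fejer} to these $g|I|\ge(1-\eta)E$ coordinates. It shows that
the image of the progression meets at least $5^{-E}u^{(1-\eta)E}$ cells.

\medskip\noindent
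{\tt Case 2.} $\|qd\theta\|>\delta$ for all integers $1\le q<H$. We choose $M$
so as to deal with all such progressions at once.

First apply Lemma \ref{count}(ii) to $Q$ with $\varepsilon=1/H$, obtaining
$H^{O(DB)}$ classes. Compare each member of a class with one fixed member, and
subdivide according to the $3B^2$ coefficients of $\Pi$, taken modulo $1$ and to
within $H^{-3}$. On each new class, $Q(n+jd)$ varies by at most $5/H$ for
$0\le j<H$. So $G(n+jd)$ varies by at most $1/(2u)$.

Next regard each coordinate of $x$ as the remainder of a scheme with one step
and one input. Apply Lemma \ref{count}(i) to each of these $D$ schemes with
$\varepsilon=\delta/(2uDH)$, and subdivide accordingly. This multiplies the
number of classes by $H^{O(DB)}$. In all there are at most
$H^{9B^2+O(DB)}\le H^{10B^2}$ classes. If $|M|\le H/\delta$, then on each class
$F(n+jd)$ varies by at most $1/u$ for $0\le j<H$.

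From each class that contains a progression in Case 2, choose one such
progression $(n,d)$. The vectors $V_j=x(n+jd)$, $0\le j<H$, are more than
$\delta$ apart from one another. So Lemma \ref{spread} applies, with $E$ rows,
one column, $Z=H$ and $G_j=G(n+jd)$. The total probability of failure is at most
$H^{10B^2}2^EH^{-E/40}<1$. Fix an $M$ for which no failure occurs. Then every
progression in Case 2 satisfies property (ii).

\medskip
Proposition \ref{select} now gives $w(K,5)>N$. Here $\log K$ is a constant
multiple of $B^2$, and $\log N\ge cB^5/\log B$. Taking the largest $B$ for which
$K\le k$ completes the proof.
\end{pf}

\section{A Related Exponent}

Our results can be summarized in terms of the function
\[ \beta(m)=\liminf_{k\to\infty}\frac{\log\log w(k,m)}{\log\log k}. \]
The bound in [5] gives $\beta(m)\ge1$, and those in [6, 10] give
$\beta(m)\ge2$, for every $m\ge3$. By [13], which is not used in our proofs,
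$\beta(m)$ is finite. Corollary \ref{allm} shows that $\beta(m)\to\infty$. In
particular, no single constant $C$ satisfies $w(k,m)\le\exp((\log k)^C)$ for
every fixed $m$ and all large $k$.

Since the blue set has at least $\lfloor N/k\rfloor$ elements, a proof that
$\beta(m)>\lceil\log_2m\rceil$ would improve the exponent in Rankin's theorem.
Our lower bound for $\beta(m)$ is within a factor of $3$ of that value. Table 1
lists the first few $m$ at which the lower bound increases. The entry for $m=5$
comes from Theorem \ref{five}, and the later ones come from Theorem \ref{main}.

\medskip\noindent
{\bf Question} Is $\beta(m)\ge\lceil\log_2m\rceil$ for every $m\ge5$?

\[
\begin{array}{r||c|c|c|c|c|c|}
m&3&5&19&37&67&131\\ \hline
\mbox{previous bound}&2&2&2&2&2&2\\ \hline
\mbox{present bound}&2&5/2&8/3&3&10/3&11/3\\ \hline
\lceil\log_2m\rceil&2&3&5&6&7&8\\ \hline
\end{array}
\]
\centerline{\bf Table 1: Lower bounds for $\beta(m)$, and Rankin's exponent}

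\vskip20pt
\noindent{\bf References}

\footnotesize
\begin{enumerate}

\item B. Adamczewski and J. Konieczny, Bracket words: a generalisation of
Sturmian words arising from generalised polynomials, {\tt arXiv:2203.10814}.

\item F. A. Behrend, On sets of integers which contain no three terms in
arithmetical progression, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 32} (1946),
331--332.

\item V. Bergelson and A. Leibman, Distribution of values of bounded generalized
polynomials, {\it Acta Math.} {\bf 198} (2007), 155--230.

\item E. Boyle, L. Kohl, and P. Scholl, Homomorphic secret sharing from lattices
without FHE, {\it Advances in Cryptology -- EUROCRYPT 2019}, Springer, 2019.

\item T. Brown, B. M. Landman, and A. Robertson, Bounds on van der Waerden
numbers and some related functions, {\tt arXiv:0706.4420}.

\item H. Cao, An improved lower bound for the van der Waerden number $w(3,k)$,
preprint, 2026, {\tt arXiv:2609.31798}.

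\item J. von zur Gathen and J. R. Roche, Polynomials with two values,
{\it Combinatorica} {\bf 17} (1997), 345--362.

\item B. Green, New lower bounds for van der Waerden numbers, {\it Forum Math.
Pi} {\bf 10} (2022), e18.

\item H. Guo and L. Warnke, On the power of random greedy algorithms,
{\tt arXiv:2104.07854}.

\item Z. Hunter, Improved lower bounds for van der Waerden numbers,
{\it Combinatorica} {\bf 42} (2022), 1231--1252.

\item Y. Li and J. Shu, A lower bound for off-diagonal van der Waerden numbers,
{\it Adv. in Appl. Math.} {\bf 44} (2010), 243--247.

\item K. O'Bryant, Sets of integers that do not contain long arithmetic
progressions, {\it Electron. J. Combin.} {\bf 18} (2011), P59.

\item OpenAI, Quasipolynomial bounds for arithmetic progressions, preprint,
September 2026, {\tt github.com/openai/math}.

\item R. A. Rankin, Sets of integers containing not more than a given number of
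terms in arithmetical progression, {\it Proc. Roy. Soc. Edinburgh Sect. A}
{\bf 65} (1960/61), 332--344.

\item E. Szemer\'edi, On sets of integers containing no four elements in
arithmetic progression, {\it Acta Math. Acad. Sci. Hungar.} {\bf 20} (1969),
89--104.

\item B. L. van der Waerden, Beweis einer Baudetschen Vermutung, {\it Nieuw
Arch. Wisk.} {\bf 15} (1927), 212--216.

\end{enumerate}

\end{document}
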